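# A short proof of the Lechner–Verch theorem on hyperbolic equations with non-commutative time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a wave or Dirac-type operator, and let $W$ be an integral operator with smooth, compactly supported kernel, possibly non-local in time. Lechner and Verch proved that $D+\lambda W$ has unique retarded and advanced fundamental solutions for small $|\lambda|$. We give a one-page proof. Beyond the existence of the fundamental solutions of $D$, it uses one Cauchy–Schwarz estimate, one geometric series and a cutoff function. It covers the whole original range of couplings. The same construction also determines the exact set of admissible couplings and gives the scattering theorem.

## 1. The theorem

We work on Minkowski space $\mathbb R^n$, $n\ge2$, with time coordinate $x_0$. The causal future and past of a set $C$ are $J^\pm(C)$. They are closed if $C$ is compact. Every compact set lies in a cone $J^+(a)$ and in a cone $J^-(b)$, and every set $J^+(a)\cap J^-(b)$ is compact.

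Give $\mathcal E=C^\infty(\mathbb R^n,\mathbb C^m)$ and $\mathcal D=C_0^\infty(\mathbb R^n,\mathbb C^m)$ their usual topologies, and write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing. Let $\mathcal E^\pm$ be the vector space of those $u\in\mathcal E$ that are supported in some cone $J^\pm(a)$.

Let $D$ be a differential operator with smooth matrix coefficients of one of two kinds:

- *normally hyperbolic*: $D=\Box+\sum_\mu U^\mu\partial_\mu+V$;
- *prenormally hyperbolic*: $D$ has order one, and $D'D$ is normally hyperbolic for some $D'$ of order one.

We use only one fact about $D$. It is classical, and it is also the starting point of the earlier proofs.

> **(G)** There are continuous linear maps $R^\pm:\mathcal D\to\mathcal E$ such that $DR^\pm f=f=R^\pm Df$ and $\operatorname{supp}R^\pm f\subset J^\pm(\operatorname{supp}f)$ for all $f\in\mathcal D$.

See [BGP, Cor. 3.4.3] and [M, Thm. 1] for existence, and [B, §3] for continuity.

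Let $K\subset\mathbb R^n$ be compact, and let $w$ be a smooth matrix-valued function on $\mathbb R^n\times\mathbb R^n$ supported in $K\times K$. For $\lambda\in\mathbb C$ put
$$(Wu)(x)=\int w(x,y)u(y)\,dy,\qquad D_\lambda=D+\lambda W .$$

**Theorem 1** (Lechner–Verch [LV, Thm. 2.11 and Prop. 2.12]). *There is $\lambda_0>0$ such that for $|\lambda|<\lambda_0$ there are continuous linear maps $R^\pm_\lambda:\mathcal D\to\mathcal E$ with the following properties, for all $f,g\in\mathcal D$.*

- **(a)** $D_\lambda R_\lambda^\pm f=f=R_\lambda^\pm D_\lambda f$.
- **(b)** $\operatorname{supp}R_\lambda^\pm f\subset J^\pm(\operatorname{supp}f)\cup J^\pm(K)$.
- **(c)** $\operatorname{supp}(R_\lambda^\pm f-R^\pm f)\subset J^\pm(K)$.
- **(d)** *If $J^\pm(\operatorname{supp}f)\cap K=\emptyset$, then $R_\lambda^\pm f=R^\pm f$.*
- **(e)** *If $D=D^*$, $W=W^*$ and $\lambda\in\mathbb R$, then $\langle g,R_\lambda^\pm f\rangle=\langle R_\lambda^\mp g,f\rangle$.*
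- **(f)** *If $u\in\mathcal E^\pm$ and $D_\lambda u=0$, then $u=0$. The $R_\lambda^\pm$ are the only linear maps satisfying (a) and (b).*

## 2. Earlier proofs and what is new

**Lechner and Verch** [LV] start from the factorization $D_\lambda=D(1+\lambda R^\pm W)$. Their proof has four stages.

1. They restrict to a time slab containing $K$. They show that $R^\pm W$ and $WR^\pm$ are bounded and smoothing on $L^2$ of the slab, using the adjoint equation and elliptic regularity for $WR^\pm$.
2. They sum two Neumann series and compare them, which gives fundamental solutions on the slab.
3. They extend these to $\mathbb R^n$ by gluing in solutions of Cauchy problems. This takes several cases and a partition of unity.
4. They prove uniqueness by Green's identity with boundary terms and the perturbed adjoint equation. First-order operators need an additional reduction.

Verch [V], crediting Strohmaier, later noted that $R_\lambda^\pm$ is meromorphic in $\lambda$.

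**Fewster** [F, Thm. 3.1 and Cor. 3.2] gave the only other proof I know, and it avoids the gluing. He extends $R^\pm$ to Sobolev spaces, which for wave operators rests on [DH, Thm. 6.5.3]. He inverts $1+\lambda WR^\pm$ on the spaces $H^s_K$ for all large $s$, using compact Sobolev embeddings and the analytic Fredholm theorem. He then passes from this scale of spaces back to test functions. His theorem allows all $\lambda$ outside a discrete set. It also covers curved spacetimes and non-smoothing perturbations, which are not treated here. The recent work [FMS] concerns a different question, the Cauchy problem for kernels that are retarded or have short time range.

**What is new** is the proof. Since $Wu$ depends only on $u|_K$, it suffices to invert $1+\lambda R^\pm W$ on *restrictions to $K$*. One explicit formula then gives the inverse on all of $\mathcal E$, and smoothness, continuity and the support properties can be read off from it.

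The formula is global, so there is no slab and no gluing. The operators $R^\pm$ are applied only to test functions, so they need no extension to rough sources and no regularity has to be recovered afterwards. The proof of Theorem 1 uses no Cauchy problem, adjoint equation, elliptic regularity, Sobolev estimate, compact operator or Fredholm theory. It treats wave and Dirac operators together.

**Credit for the ingredients.** The factorization and the resulting series are from [LV]. Formula (2) below is the familiar identity $(1+ba)^{-1}=1-b(1+ab)^{-1}a$, often called Jacobson's lemma. Using it to reduce a problem to the support of a potential is the Birman–Schwinger and Kato factorization method of stationary scattering theory; see [K]. Fewster [F, Cor. 3.3] shows by a similar formula that $1+\lambda R^+W$ is invertible on smooth functions and that its inverse is a Møller map. He deduces this from his main theorem, whereas we prove it first and directly. Step 2 and the argument for (e) are standard for $D$ itself [BGP, B], and are proved here in full.

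## 3. Proof of Theorem 1

**Step 1. The operator $M^\pm=1+\lambda R^\pm W$ is invertible on $\mathcal E$.**

Let $H=L^2(K,\mathbb C^m)$, and let $r:\mathcal E\to H$ be the restriction map, which is continuous. For $v\in H$ put $\widehat Wv=\int_K w(\cdot,y)v(y)\,dy$, so that $W=\widehat Wr$. The function $\widehat Wv$ is smooth and supported in $K$. By Cauchy–Schwarz,
$$\sup|\partial^\alpha\widehat Wv|\le \operatorname{vol}(K)^{1/2}\,\sup|\partial_x^\alpha w|\;\|v\|_H .$$
Thus $\widehat W:H\to\mathcal D$ is continuous. By (G), so are
$$B^\pm=R^\pm\widehat W:H\to\mathcal E\qquad\text{and}\qquad A^\pm=rB^\pm:H\to H .$$
Since $M^\pm=1+\lambda B^\pm r$, we have
$$M^\pm B^\pm=B^\pm(1+\lambda A^\pm),\qquad rM^\pm=(1+\lambda A^\pm)\,r. \tag{1}$$

Put $\lambda_0=1/\max(\|A^+\|,\|A^-\|)\in(0,\infty]$. For $|\lambda|<\lambda_0$, the geometric series gives a bounded inverse of $1+\lambda A^\pm$. Define the continuous map
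$$N^\pm=1-\lambda B^\pm(1+\lambda A^\pm)^{-1}r:\ \mathcal E\to\mathcal E. \tag{2}$$
By (1), both $M^\pm N^\pm$ and $N^\pm M^\pm$ equal $M^\pm-\lambda B^\pm r=1$. Every function $B^\pm v$ is supported in $J^\pm(K)$, so
$$M^\pm u=u=N^\pm u\quad\text{outside }J^\pm(K),\qquad u\in\mathcal E. \tag{3}$$

**Step 2. If $u\in\mathcal E^\pm$ and $Du\in\mathcal D$, then $R^\pm Du=u$.**

Fix a point $x$. Choose $\chi\in C_0^\infty(\mathbb R^n)$ equal to $1$ near the compact set $\{x\}\cup(\operatorname{supp}u\cap J^\mp(x))$. Then $(1-\chi)u$ vanishes near $J^\mp(x)$, and hence so does the test function $h=Du-D(\chi u)$. Thus $x\notin J^\pm(\operatorname{supp}h)$, and (G) gives
$$(R^\pm Du)(x)=(R^\pm D(\chi u))(x)=\chi(x)u(x)=u(x).$$

**Step 3. The maps $R_\lambda^\pm:=N^\pm R^\pm$ have the stated properties.**

They are continuous. Property (c) follows from (3), and (b) follows from (c) and (G). Under the hypothesis of (d) we have $rR^\pm f=0$, so (2) gives (d).

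Since $W\mathcal E\subset\mathcal D$, (G) gives
$$DM^\pm=D_\lambda\quad\text{on }\mathcal E. \tag{4}$$
Hence $D_\lambda R_\lambda^\pm f=DM^\pm N^\pm R^\pm f=f$. This is the first half of (a).

Now let $u\in\mathcal E^\pm$ satisfy $D_\lambda u\in\mathcal D$. Then $Du=D_\lambda u-\lambda Wu\in\mathcal D$, so Step 2 gives
$$R^\pm D_\lambda u=M^\pm u. \tag{5}$$
Applying $N^\pm$ yields $R_\lambda^\pm D_\lambda u=u$. Taking $u\in\mathcal D$ gives the second half of (a). Taking $D_\lambda u=0$ gives the first claim of (f). If $G^\pm$ is another map satisfying (a) and (b), taking $u=G^\pm f$ gives $R^\pm_\lambda f=G^\pm f$. This proves (f).

For (e), put $u=R_\lambda^\pm f$ and $v=R_\lambda^\mp g$. By (b), their supports have compact intersection, so integration by parts gives $\langle Dv,u\rangle=\langle v,Du\rangle$. Fubini's theorem on $K\times K$ gives $\langle Wv,u\rangle=\langle v,Wu\rangle$. Hence
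$$\langle g,u\rangle=\langle D_\lambda v,u\rangle=\langle v,D_\lambda u\rangle=\langle v,f\rangle. \qquad\blacksquare$$

The proof of the main theorem is complete. The next two sections show that the shorter route also gives the full range of couplings and the scattering theory.

## 4. The range of couplings

**The original range is covered.** In [LV], "sufficiently small" includes the requirement $|\lambda|\,\|R^\pm W\|_{L^2(X)\to L^2(X)}<1$, where $X=\{\tau_-<x_0<\tau_+\}$ is a slab containing $K$. Our $A^\pm$ is the compression of that operator to the subspace $H\subset L^2(X)$, so its norm is no larger. The disc $|\lambda|<\lambda_0$ therefore contains their disc, for every choice of slab.

Expanding (2) and using $B^\pm(A^\pm)^kr=(R^\pm W)^{k+1}$ also recovers their series,
$$R_\lambda^\pm f=\sum_{k\ge0}(-\lambda R^\pm W)^kR^\pm f .$$
It converges in $\mathcal E$, because $B^\pm:H\to\mathcal E$ is continuous.

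**The exact range.** Smallness of $\lambda$ was used only to invert $1+\lambda A^\pm$. Invertibility is also necessary. To show this we use the Riesz–Schauder theory, here and nowhere else. It says that if $A$ is a compact operator on a Hilbert space, then $1+\lambda A$ is invertible as soon as it is injective or surjective, and $(1+\lambda A)^{-1}$ is meromorphic on $\mathbb C$ ([R, Thm. 4.25], [RS, Thm. VI.14]).

**Proposition 2.** *Fix a sign. For $\lambda\in\mathbb C$ the following are equivalent:*

1. *$1+\lambda A^\pm$ is invertible;*
2. *$D_\lambda$ is injective on $\mathcal E^\pm$;*
3. *for every $f\in\mathcal D$ there is $u\in\mathcal E^\pm$ with $D_\lambda u=f$.*

*The set $Z^\pm$ where these fail is closed and discrete. The conclusions of Theorem 1 hold exactly when $\lambda\notin Z^+\cup Z^-$, and $\lambda\mapsto R^\pm_\lambda f$ is meromorphic with values in $\mathcal E$.*

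This recovers, in the present setting, the extension to large couplings stated in [V] and proved in [F].

*Proof.* Section 3 shows that statement 1 implies statements 2 and 3. Identities (1), (4) and (5) hold for every $\lambda$. We drop the sign from $A$, $B$ and $M$.

The map $B$ sends the unit ball of $H$ to functions that are uniformly bounded, together with their first derivatives, on a ball containing $K$. By Arzelà–Ascoli, $A=rB$ is compact.

Assume statement 2, and let $(1+\lambda A)v=0$. Then $Bv\in\mathcal E^\pm$, and (4) and (1) give $D_\lambda Bv=DB(1+\lambda A)v=0$. So $Bv=0$ and $v=-\lambda rBv=0$. Thus $1+\lambda A$ is injective, hence invertible.

Assume statement 3, and let $v\in H$. Choose $u\in\mathcal E^\pm$ with $D_\lambda u=\widehat Wv$. By (5), $Mu=Bv$, and (1) then gives $(1+\lambda A)ru=Av$. Hence $(1+\lambda A)(v-\lambda ru)=v$. Thus $1+\lambda A$ is surjective, hence invertible.

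The remaining claims follow from this equivalence, the meromorphy of $(1+\lambda A)^{-1}$, and formula (2). ∎

## 5. Scattering

Let $|\lambda|<\lambda_0$. Put $R=R^--R^+$ and $R_\lambda=R^-_\lambda-R^+_\lambda$, and define
$$\mathrm{Sol}_\lambda=\{u\in\mathcal E:\ D_\lambda u=0,\ \operatorname{supp}u\subset J^+(a)\cup J^-(b)\text{ for some }a,b\}.$$
By (a) and (b), $R_\lambda\mathcal D\subset\mathrm{Sol}_\lambda$.

Let $U_\pm$ be open sets, each containing a hyperplane $x_0=\text{const}$, with $J^\pm(U_\pm)\cap K=\emptyset$. The half-spaces above and below the slab $X$ are examples. Write $\mathcal D(U)$ for the test functions supported in $U$.

**Theorem 3** ([LV, Props. 2.13, 2.17 and Thm. 2.18]).

1. *We have $\ker R_\lambda=D_\lambda\mathcal D$ and $\mathrm{Sol}_\lambda=R_\lambda\mathcal D(U_\pm)$. The rule $\Omega_\pm R_\lambda g=Rg$, for $g\in\mathcal D(U_\pm)$, defines linear bijections $\Omega_\pm:\mathrm{Sol}_\lambda\to\mathrm{Sol}_0$. They satisfy $\Omega_\pm u=u$ on $U_\pm$.*

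2. *The scattering operator $S_\lambda=\Omega_+\Omega_-^{-1}$ is given by*
$$S_\lambda=1+\lambda RWN^+=1+RW\sum_{k\ge0}\lambda^{k+1}(-R^+W)^k .$$
*This expansion of $S_\lambda$ converges in operator norm on $L^2(X)$. For $u\in\mathrm{Sol}_0$, the map $\lambda\mapsto S_\lambda u$ is analytic with values in $\mathcal E$, and its derivative at $0$ is $RWu$.*

3. *Under the hypotheses of (e), $\rho_\lambda(R_\lambda f,R_\lambda g)=\langle f,R_\lambda g\rangle$ defines a non-degenerate skew-Hermitian form on $\mathrm{Sol}_\lambda$. The maps $\Omega_\pm$ carry $\rho_\lambda$ to $\rho_0$, and $S_\lambda$ preserves $\rho_0$.*

*Proof of 1.* By (a), $R_\lambda D_\lambda=0$ on $\mathcal D$. Conversely, if $R_\lambda f=0$, then $R^+_\lambda f=R_\lambda^-f$ lies in $\mathcal E^+\cap\mathcal E^-=\mathcal D$, and $f=D_\lambda R_\lambda^+f$.

We next check the standard fact that $\mathrm{Sol}_0=R\mathcal D(U)$ for every open $U$ containing a hyperplane $x_0=t$. Let $u\in\mathrm{Sol}_0$. For small $\varepsilon>0$, the compact set $\operatorname{supp}u\cap\{|x_0-t|\le\varepsilon\}$ lies in $U$. Choose a smooth function $\theta(x_0)$ equal to $1$ for $x_0\le t-\varepsilon$ and to $0$ for $x_0\ge t+\varepsilon$. Then $\theta u\in\mathcal E^-$ and $(\theta-1)u\in\mathcal E^+$, and
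$$g:=D(\theta u)=D((\theta-1)u)\in\mathcal D(U).$$
Step 2 gives $Rg=\theta u-(\theta-1)u=u$.

By (3) and (4), $M^\mp$ restricts to a bijection $\mathrm{Sol}_\lambda\to\mathrm{Sol}_0$ with inverse $N^\mp$. It changes no values on $U_\pm$, because $U_\pm\cap J^\mp(K)=\emptyset$. For $g\in\mathcal D(U_\pm)$ we have $rR^\pm g=0$, so both $N^+$ and $N^-$ fix $R^\pm g$. Therefore
$$R_\lambda g=N^-R^-g-N^+R^+g=N^\mp Rg .$$
It follows that $R_\lambda\mathcal D(U_\pm)=N^\mp\mathrm{Sol}_0=\mathrm{Sol}_\lambda$, and that $\Omega_\pm$ is the restriction of $M^\mp$.

*Proof of 2.* We have $M^-=M^++\lambda RW$, and (1) gives $rN^+=(1+\lambda A^+)^{-1}r$. Hence
$$S_\lambda=M^-N^+=1+\lambda RWN^+=1+\lambda R\widehat W(1+\lambda A^+)^{-1}r .$$
Expand the inverse as a norm-convergent geometric series on $H$, and use $(A^+)^kr=r(R^+W)^k$. Since $R\widehat W:H\to\mathcal E$ is continuous, this gives the expansion, analyticity and the derivative.

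The values of $R\widehat W$ are supported in $J^+(K)\cup J^-(K)$, which meets $\overline X$ in a compact set. So $R\widehat W:H\to L^2(X)$ is bounded, and so is the restriction $L^2(X)\to H$. This gives convergence in operator norm.

*Proof of 3.* By (e), $\langle f,R_\lambda g\rangle=-\langle R_\lambda f,g\rangle$, so $\rho_\lambda$ is well defined and skew-Hermitian. It is non-degenerate because a smooth function orthogonal to all test functions is zero. For $f\in\mathcal D(U_\pm)$ and $v\in\mathrm{Sol}_\lambda$, part 1 gives
$$\rho_0(\Omega_\pm R_\lambda f,\Omega_\pm v)=\langle f,\Omega_\pm v\rangle=\langle f,v\rangle=\rho_\lambda(R_\lambda f,v).$$
Every element of $\mathrm{Sol}_\lambda$ has the form $R_\lambda f$ with such an $f$. Thus both $\Omega_\pm$ carry $\rho_\lambda$ to $\rho_0$, and $S_\lambda$ preserves $\rho_0$. ∎
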